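\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\trdeg}{trdeg}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pp}[1]{\par\bigskip\noindent\refstepcounter{para}\label{#1}{\bf(\thepara)}\quad}
\newcommand{\pr}[1]{(\ref{#1})}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1:}\ }
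\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{The versal deformation of a Gorenstein singularity with a large group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reductive group act with complexity $c$ on a normal affine Gorenstein
variety, or on a log terminal variety that is affine or Fano. If the variety is
smooth in codimension $c+4$, then its deformations are unobstructed. For torus
actions on log terminal varieties, codimension $c+3$ suffices. In particular, an
isolated log terminal singularity with an effective action of a
four-dimensional torus has a smooth versal base space. This fails for
three-dimensional tori.

For isolated rational Gorenstein singularities of arrangement type, which
include the non-toric ones with a good torus action of complexity one, we show
that smoothings exist only up to dimension $2c+3$. This bound is sharp.
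\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}

\pp{p11}
Outside the class of complete intersections, there are few general reasons for
the versal base space of a singularity to be smooth. The classical ones rest on
a structure theorem for the equations, or on a calculation for a special family
such as quotient singularities \cite{Sch} or cones over flag manifolds
\cite{Sv}. We will see that symmetry is such a reason, without any knowledge of
the equations.

\pp{p12}
The model is the toric case. Altmann \cite{Al} described the versal deformation
of an isolated toric Gorenstein singularity by the Minkowski summands of a
lattice polytope. The answer depends sharply on the dimension. In dimension
three, the base space may be reducible or non-reduced, and there may be several
smoothings. From dimension four on, the singularity is rigid \cite{Al2}.

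For non-isolated toric Gorenstein singularities, Altmann and van Straten
\cite{AvS} found polyhedral criteria for the vanishing of $T^2$. Filip and
Zalar \cite{FZ} proved that the terminal ones of dimension four are
unobstructed. For actions of smaller tori, Ilten and Vollmert \cite{IV} and
Devyatov \cite{De} studied equivariant deformations in complexity one.

It is natural to ask what remains of Altmann's dichotomy for arbitrary group
actions and arbitrary, not necessarily equivariant, deformations. For a toric
variety the dimension equals the rank of the torus, so the toric case does not
show which of the two numbers matters.

\pp{p13}
For obstructions, the rank is enough:
\begin{quote}\em
An isolated log terminal singularity, of any dimension, with an effective action
of a torus of rank at least four has a smooth versal base space.
\end{quote}
This follows from a vanishing theorem for the cotangent cohomology, stated in
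\S\ref{s2}. It holds for every connected reductive group and every complexity,
allows non-isolated singularities, and applies to Fano varieties, too. For
example, every log terminal affine or Fano spherical variety that is smooth in
codimension four is unobstructed. The proof occupies \S\ref{s3} and \S\ref{s4}.

For smoothings, the relevant threshold depends on the complexity $c$. In
\S\ref{s5} we write down the versal family of an arrangement singularity, and in
\S\ref{s6} we prove that it can contain a smoothing only in dimension at most
$2c+3$. For $c=0$ this number is Altmann's dimension three.

One example is followed through all sections. In \S\ref{s7} we discuss the
hypotheses and state two questions that we have not been able to settle.

\pp{p14}
Two known methods enter the proof. The first is Teleman's calculation of local
cohomology along the unstable strata of geometric invariant theory, which he
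applied to line bundles and to differential forms \cite{Tel}. For line bundles,
vanishing above the complexity goes back to Brion \cite{Br}. Our \S\ref{s3} is
an adaptation of these ideas.

The second is the comparison of cotangent cohomology with logarithmic forms on a
resolution, followed by Steenbrink's vanishing theorem. It was used by Namikawa
and Steenbrink \cite{NS} and by Friedman and Laza \cite{FL}; see also the recent
work of Tenie \cite{Ten} and Imagi \cite{Im} on isolated singularities. In
general, this comparison has error terms that depend on the singularities. Our
point is that a group action removes them in exactly the degrees needed for
deformation theory.

The comparison with deformations of the Cox ring in \S\ref{s5} is in the spirit
of Christophersen and Kleppe \cite{CK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cotangent cohomology of a $G$-variety}\label{s2}

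\pp{p21}
Varieties are irreducible and defined over $\C$. Let $G$ be a connected
reductive group with Borel subgroup $B$ and maximal torus $T\subseteq B$. The
{\em complexity} of a $G$-variety $X$ is
\[
c:=\trdeg\,\C(X)^B ,
\]
the codimension of a general $B$-orbit. For an effective action of a torus of
rank $r$ we have $c=\dim X-r$. The normal $G$-varieties with $c=0$ are the
spherical ones.

Let $X$ be normal, singular, and of dimension $n$. We denote its smooth locus by
$U$ and put
\[
s:=\mbox{codim}\,(\Sing X,X),\qquad T^i_X:=\Ext^i(L_X,\cO_X),
\]
where $L_X$ is the cotangent complex. The space $T^1_X$ parametrizes first order
deformations, and $T^2_X$ contains the obstructions. ``Log terminal'' always
includes that $K_X$ is $\Q$-Cartier. A {\em Fano variety} is a projective, log
terminal variety with $-K_X$ ample.

\st{Example}
For $a\geq2$ put
\[
X_a:=\{x_0y_0+\dots+x_ay_a=0\}\git\C^* ,
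\]
where $\C^*$ acts with weight $1$ on the $x_i$ and with weight $-1$ on the
$y_i$. This is the cone over a smooth hyperplane section of
$\PP^a\times\PP^a$. It is an isolated rational Gorenstein singularity with
$n=s=2a$. Its complexity is $0$ for $\mbox{SL}_{a+1}\times\C^*$, and $a-1$ for
a maximal torus of this group. A general hyperplane section of $X_2$ is the cone
over the del Pezzo surface of degree six, i.e.\ the hexagon singularity of
\cite{Al}.

\pp{p22}
{\bf Theorem:} {\em Let $X$ be a normal, singular $G$-variety of complexity $c$.
Assume that $X$ is
\begin{itemize}
\item[(a)] affine and Gorenstein, or
\item[(b)] affine and log terminal, or
\item[(c)] a Fano variety.
\end{itemize}
Then $T^i_X=0$ for $2\leq i\leq s-c-3$. If $G$ is a torus, $c\geq1$, and $X$ is
log terminal, then $T^i_X=0$ for $2\leq i\leq s-c-2$.}

\st{Proof} cf.\ \pr{p43} and \pr{p44}.

\st{Example}
By \pr{p41} and local duality, $T^{n-2}_{X_a}$ is dual to
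$H^1(U,\Omega^1_U)$. This space contains the non-zero first Chern class of the
pull back of $\cO(1,0)$. Hence, for $c=0$, the range $i\leq n-3$ cannot be
enlarged. In particular, $T^2_{X_a}$ vanishes if and only if $a\geq 3$.

\pp{p23}
{\bf Corollary:} {\em
\begin{itemize}
\item[(1)] If $X$ is as in Theorem \pr{p22} and smooth in codimension $c+4$, then
its deformations are unobstructed.
\item[(2)] If, moreover, $G$ is a torus and $X$ is log terminal, then smoothness
in codimension $c+3$ is sufficient.
\item[(3)] Let $X$ be affine and log terminal with isolated singularities. If a
torus of rank at least four acts effectively on $X$, then the versal base space
of each singular point is smooth.
\end{itemize}}

\st{Proof}
In (1) we have $s\geq c+5$, and in (2) we have $s\geq c+4$. Thus $T^2_X=0$,
except possibly when $c=0$ in (2). In that case $X$ is toric and smooth in
codimension three. It is then rigid, by \cite{Al2} in the affine case and by
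\cite{To} in the Fano case; see also \cite[\S6.4]{CK}. Part (3) is the case
$s=n$, $c\leq n-4$ of (2).\qed

\pp{p24}
The proof also identifies the tangent space. Let $X$ be affine and Gorenstein.
Fix a projective, $G$-equivariant resolution $\pi:Y\to X$ that is an isomorphism
over $U$, and such that $E:=\pi^{-1}(\Sing X)_{\rm red}$ is a simple normal
crossing divisor. Put
\[
e:=\left\{\begin{array}{ll}
c&\mbox{if $G$ is a torus, $c\geq1$, and $X$ has rational singularities},\\
c+1&\mbox{otherwise.}
\end{array}\right.
\]

\st{Theorem} {\em For $i\leq s-e-2$, restriction to $U$ gives isomorphisms
\[
H^i\big(Y,\Omega^{n-1}_Y(\log E)(-E)\big)
\stackrel{\sim}{\longrightarrow} H^i(U,\Omega_U^{n-1})
\stackrel{\sim}{\longleftarrow} T^i_X\otimes\omega_X .
\]}
\st{Proof} cf.\ \pr{p42}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One-forms on a smooth $G$-variety}\label{s3}

\pp{p31}
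{\bf Proposition:} {\em Let $Y$ be a smooth $G$-variety of complexity $c$ with
an equivariant projective morphism to an affine $G$-variety.
\begin{itemize}
\item[(1)] $H^q(Y,\cO_Y)=0$ for $q>c$.
\item[(2)] $H^q(Y,\Omega^1_Y)=0$ for $q>c+1$.
\item[(3)] If $G$ is a torus and $H^c(Y,\cO_Y)=0$, then
$H^{c+1}(Y,\Omega^1_Y)=0$.
\end{itemize}}

We work on $W:=Y\times G/B$. Let $\cL$ be the pull back of a globally generated,
$G$-linearized line bundle on $G/B$, and let $V$ be the space of sections of the
latter. For a $G$-linearized vector bundle $\cE$ on $Y$, the Borel--Weil--Bott
theorem gives
\[
H^q(W,\cE\otimes\cL)^G=\big(H^q(Y,\cE)\otimes V\big)^G .
\]
Every irreducible representation occurs as $V$. Hence $H^q(Y,\cE)$ vanishes if
the left hand side vanishes for all $\cL$.

An irreducible, $G$-stable, locally closed subset $S\subseteq W$ has the form
$G\times^BS'$ with $S'\subseteq Y$ irreducible and $B$-stable. By Vinberg's
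theorem \cite[Theorem 5.7]{Ti}, the complexity of a $B$-stable subvariety of $Y$
is at most that of $Y$. Therefore
\[
\trdeg\,\C(S)^G=\trdeg\,\C(S')^B\leq c .\eqno(*)
\]

\pp{p32}
We recall the Kempf--Ness stratification, cf.\ \cite[\S\S12--13]{Ki} and, for
varieties projective over an affine one, \cite[\S2.1]{HL}. If a one-parameter
subgroup $\mu$ fixes $z$, then a vector $v$ in the fiber of a linearized bundle
at $z$ has {\em weight} $w$ if $\mu(t)v=t^wv$. Fix a Weyl invariant rational
inner product on the space ${\mathfrak t}$ of rational cocharacters of $T$, and
an ample, $G$-linearized line bundle $\cA$ on $W$. Then
\[
W=W^{ss}\sqcup S_1\sqcup\dots\sqcup S_k ,
\]
where each $W^{ss}\cup S_1\cup\dots\cup S_j$ is open and contains $S_j$ as a
smooth, connected, closed subvariety. The semistable locus $W^{ss}$ has a good
quotient. It may be empty, in which case one stratum is open.

To a stratum $S$ belong a one-parameter subgroup $\mu$ of $T$, a connected
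component $F$ of the fixed locus $W^\mu$, and a non-empty open subset
$Z\subseteq F$. Put
\[
A:=\{x\in W\mid \lim_{t\to0}\mu(t)x\in Z\}.
\]
Let $L$ be the centralizer of $\mu$, and let $P\supseteq L$ be the parabolic
subgroup whose Lie algebra ${\mathfrak p}$ is the part of ${\mathfrak g}$ of
non-negative $\mu$-weight. These data have the following properties.
\begin{itemize}
\item[(i)] $S\cong G\times^PA$. The limit map $A\to Z$ is a bundle of affine
spaces, equivariant for $P\to L$. The tangent spaces of its fibers have positive
weights along $Z$.
\item[(ii)] The normal bundle $N$ of $S$ has negative weights along $Z$.
\item[(iii)] For $z\in Z$, the function $-\wt_\nu(\cA_z)/|\nu|$ on the
non-trivial one-parameter subgroups $\nu$ fixing $z$ attains a positive maximum
at $\mu$.
\item[(iv)] Let $\beta$ be the positive multiple of $\mu$ with
$\wt_\beta(\cA|_F)=-|\beta|^2$, regarded also as a rational character of $L$.
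Then $Z$ is the semistable locus of $F$ for $L$ and $\cA\otimes\beta$.
\end{itemize}
(The usual proof of (iv) needs only Kempf's theorem on optimal one-parameter
subgroups and the Hilbert--Mumford criterion. Both hold for varieties projective
over an affine one.)

By (iv), there is a good quotient $Z\git L$. By (i), its function field is
contained in $\C(A)^P=\C(S)^G$. So $(*)$ gives
\[
\dim Z\git L\leq c ,\qquad\mbox{and likewise}\qquad \dim W^{ss}\git G\leq c .
\]
In particular, the invariant cohomology of any linearized vector bundle on $Z$
or on $W^{ss}$ vanishes in degrees above $c$.

\pp{p33}
We adapt the polarization to $\cL$. Fix an ample, linearized $\cA_0$, and take
$\cA:=\cA_0\otimes\cL^m$.

\st{Lemma} {\em For $m\gg0$, every stratum satisfies $\wt_\mu(\cL|_F)\leq0$. If
$G$ is a torus and $\wt_\mu(\cL|_F)=0$, then the same inequality holds for all
strata of $F$ with respect to $\cA\otimes\beta$.}

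\st{Proof}
There are only finitely many components $F'$ of fixed loci of subtori of $T$.
Let ${\mathfrak t}_{F'}\subseteq{\mathfrak t}$ be the subspace spanned by the
one-parameter subgroups that fix $F'$ pointwise. The weights of $\cA_0$ and
$\cL$ along $F'$ are linear forms on ${\mathfrak t}_{F'}$. We represent them by
vectors $a_{F'},l_{F'}\in{\mathfrak t}_{F'}$. Choose $m$ so large that
\[
(a_{F'}+m\,l_{F'},\;l_{F'})\geq0\quad\mbox{for all }F'.
\]
For a stratum of $W$, property (iii) forces $\beta=-(a_F+m\,l_F)$. Hence
$\wt_\beta(\cL|_F)=(\beta,l_F)\leq0$.

In the second situation, a stratum of $F$ has a fixed component
$F'\subseteq F$, and $\beta\in{\mathfrak t}_{F'}$. Its vector is
$\beta'=-(a_{F'}+m\,l_{F'}+\beta)$. Since
$(\beta,l_{F'})=\wt_\beta(\cL|_F)=0$, we get $(\beta',l_{F'})\leq0$ again.\qed

\medskip
From now on, we fix such an $m$.

\pp{p34}
Let $S$ be a stratum of codimension $d$, and let $\cV$ be a bounded complex of
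linearized vector bundles on $W$. Local cohomology along $S$ is taken in an open
set in which $S$ is closed. It is the direct limit of the groups
$\Ext^q(\cO/I_S^k,\cV)$, and $I_S^k/I_S^{k+1}=\Sym^kN^*$. Consequently,
$H^q_S(\cV)^G$ vanishes as soon as the groups
\[
H^{q-d}\big(S,\,\cV\otimes\det N\otimes\Sym^kN\big)^G
=H^{q-d}_P\big(A,\,\cV\otimes\det N\otimes\Sym^kN\big)\eqno(**)
\]
vanish for all $k\geq0$. Here $H_P$ denotes $P$-equivariant cohomology. These
groups are computed by Teleman's weight argument \cite[\S2]{Tel}.

\st{Lemma} {\em Let $\cE$ be a $P$-linearized vector bundle on $A$ whose
$\mu$-weights along $Z$ are non-positive. Let $\cE_0$ be the weight zero part of
$\cE|_Z$. Then
\[
H^q_P(A,\cE)=H^q(Z,\cE_0)^L .
\]
This vanishes for $q>c$. It vanishes for all $q$ if all weights are negative.}

\st{Proof}
The map $A\to Z$ is affine, and $\mu$ acts trivially on $Z$. By (i), the direct
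image of $\cO_A$ has non-positive weights, with weight zero part $\cO_Z$. So the
direct image of $\cE$ has non-positive weights, with weight zero part $\cE_0$.
Thus $M:=H^b(A,\cE)$ has non-positive weights, and $M_0=H^b(Z,\cE_0)$.

Let ${\mathfrak u}$ be the nilradical of ${\mathfrak p}$. The rational
cohomology $H^\bullet(P,M)$ is computed by the complex
$(\Lambda^\bullet{\mathfrak u}^*\otimes M)^L$. Since $\mu$ lies in $L$ and
${\mathfrak u}^*$ has negative weights, this complex equals $M_0^L$, placed in
degree zero.\qed

\pp{p35}
{\bf Proof of \pr{p31}(1):} Take $\cV=\cL$. For $d\geq1$, the bundles in $(**)$
have negative weights by (ii) and Lemma \pr{p33}. So $H^q_S(\cL)^G=0$ for all
$q$. The open piece is either $W^{ss}$ or a stratum with $d=0$, and it
contributes only in degrees $q\leq c$. This proves (1).

\st{Proof of \pr{p31}(2)}
The bundle $\Omega^1_W$ has positive weights in the directions of $G/P$, and
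$\det N$ need not compensate for them. We therefore use the dual of the
infinitesimal action,
\[
\cK:=\big[\,\Omega^1_W\longrightarrow{\mathfrak g}^*\otimes\cO_W\,\big]
\qquad\mbox{in degrees }0,1 .
\]
On a stratum $S$, the complex $\cK|_S$ contains $N^*$ as a subcomplex in degree
zero. The quotient is $[\Omega^1_S\to{\mathfrak g}^*\otimes\cO_S]$. The conormal
bundle of $A$ in $S=G\times^PA$ maps isomorphically onto
$({\mathfrak g}/{\mathfrak p})^*\otimes\cO_A$. Hence, on $A$, this quotient is
$P$-equivariantly quasi-isomorphic to
\[
\cK_A:=\big[\,\Omega^1_A\longrightarrow{\mathfrak p}^*\otimes\cO_A\,\big].
\]
Both terms of $\cK_A$ have non-positive weights. For $\cV=\cK\otimes\cL$, the
complex in $(**)$ is thus an extension of
\[
\cK_A\otimes\cL\otimes\det N\otimes\Sym^kN
\qquad\mbox{by}\qquad
\Lambda^{d-1}N\otimes\cL\otimes\Sym^kN .
\]
We apply Lemma \pr{p34}.
\begin{itemize}
\item If $d\geq2$, all weights are negative, and $H^q_S(\cV)^G=0$ for all $q$.
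\item If $d=1$, the first complex has negative weights, and the bundle
$\cL\otimes\Sym^kN$ has non-positive weights. So $H^q_S(\cV)^G=0$ for $q-1>c$.
\item If $d=0$, only the two-term complex $\cK_A\otimes\cL$ is present. It has
no cohomology for $q>c+1$.
\end{itemize}
The last bound also holds on $W^{ss}$. Therefore $H^q(W,\cK\otimes\cL)^G=0$ for
$q>c+1$. In the exact sequence
\[
H^q(W,\cK\otimes\cL)^G\longrightarrow H^q(W,\Omega^1_W\otimes\cL)^G
\longrightarrow\big({\mathfrak g}^*\otimes H^q(Y,\cO_Y)\otimes V\big)^G ,
\]
the last term vanishes for $q>c$ by (1). Since the pull back of $\Omega^1_Y$ is
a direct summand of $\Omega^1_W$, we obtain (2).\qed

\pp{p36}
{\bf Proof of \pr{p31}(3):} We may assume that $G=T$ acts effectively. Now
$W=Y$, the bundle $\cL$ is $\cO_Y$ twisted by a character, and $S=A$ for every
stratum. We repeat the previous argument with $\cV=\Omega^1_Y\otimes\cL$ and the
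sequence $0\to N^*\to\Omega^1_Y|_S\to\Omega^1_S\to0$. The open piece contributes
only in degrees $q\leq c$, and strata with $d\geq2$ do not contribute. For
$d=1$, the only group in $(**)$ that can be non-zero for $q=c+1$ is
$H^c(Z,\cL_0)^T$. It remains to show that
\[
H^c(Z,\cL)^T=0\qquad\mbox{if }\;\wt_\mu(\cL|_F)=0\;\mbox{ and }\;\dim Z\git T=c .
\]

First, $Z$ is the non-empty semistable locus of $F$, so all strata of $F$ have
positive codimension. By the second part of Lemma \pr{p33}, the proof of (1)
applies to them and shows that they carry no invariant local cohomology of
$\cL$. Hence $H^c(Z,\cL)^T=H^c(F,\cL)^T$, and it suffices to prove
$H^c(F,\cO_F)=0$.

Let $T_F$ be the largest subtorus fixing $F$ pointwise. The complexity of $F$
equals $c$, so
\[
\dim F=c+\dim T-\dim T_F=\dim Y-\dim T_F .
\]
The torus $T_F$ acts faithfully on the tangent space of $Y$ at a point of $F$,
hence on the normal space of $F$. This space has dimension $\dim T_F$, so its
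weights are linearly independent. Choose a one-parameter subgroup $\nu$ of $T_F$
that is positive on all of them. Then $F$ is a component of $Y^\nu$ whose
attracting set $A'$ is open in $Y$.

Put $Y_0:=\Spec H^0(Y,\cO_Y)$. As $\nu$-limits exist on a dense subset of the
affine variety $Y_0$, they exist everywhere and define a morphism
$Y_0\to Y_0^\nu$. The retraction $A'\to F$ is a morphism over $Y_0^\nu$, and $F$
is proper over $Y_0^\nu$. So the closure of its graph in $Y\times_{Y_0^\nu}F$ is
proper and birational over $Y$. Let $Y'$ be a resolution of this closure that is
an isomorphism over $A'$. Then $Y'\to F$ has the section $F\subseteq A'$, and
\[
H^c(F,\cO_F)\hookrightarrow H^c(Y',\cO_{Y'})=H^c(Y,\cO_Y)=0 .\eqno\Box
\]

\st{Example}
The blow up $Y$ of the vertex of $X_a$ is spherical, and
$H^1(Y,\Omega^1_Y)\neq0$. So the bound in (2) is attained.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
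\section{Proof of the theorems of \S\ref{s2}}\label{s4}

\pp{p41}
We start with a standard depth argument, cf.\ \cite{Sch}. Let $X$ be
Cohen--Macaulay, let ${\cal M}$ be a line bundle on $X$, and let
$\Sigma\subseteq X$ be closed of codimension at least $s$. If $\cK$ is a complex
with coherent cohomology in non-positive degrees, then
\[
\Ext^i_X(\cK,{\cal M})\stackrel{\sim}{\longrightarrow}
\Ext^i_{X\setminus\Sigma}(\cK,{\cal M})\qquad\mbox{for }i\leq s-2 .
\]
Indeed, $R{\cal H}om(\cK,{\cal M})$ is locally a complex of free modules in
non-negative degrees. So its local cohomology along $\Sigma$ vanishes in degrees
below $s$. In particular, if $X\setminus\Sigma$ is smooth, then
\[
T^i_X=H^i(X\setminus\Sigma,\Theta)\qquad\mbox{for }i\leq s-2 ,
\]
where $\Theta$ is the tangent sheaf.

\pp{p42}
{\bf Proof of Theorem \pr{p24}:} The components $E_j$ of $E$ are smooth and
$G$-stable. They have complexity at most $c$ by Vinberg's theorem. Apply
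Proposition \pr{p31} to $Y$ and to the $E_j$, and use the residue sequence
\[
0\to\Omega^1_Y\to\Omega^1_Y(\log E)\to\textstyle\bigoplus_j\cO_{E_j}\to0 .
\]
It shows that $H^q(Y,\Omega^1_Y(\log E))=0$ for $q>e$. (In the case $e=c$, the
hypothesis of \pr{p31}(3) holds because $c\geq1$ and the singularities are
rational.)

Put $\cG:=R\pi_*\Omega^1_Y(\log E)$ and $\cG^0:=\pi_*\Omega^1_Y(\log E)$, and
form the triangle $\cG^0\to\cG\to{\cal Q}$. Since $X$ is affine, the cohomology
sheaves of ${\cal Q}$ lie in degrees $1,\dots,e$. They are supported on
$\Sing X$, so their groups $\Ext^a(\,\cdot\,,\omega_X)$ vanish for $a<s$. It
follows that
\[
\Ext^j({\cal Q},\omega_X)=0\qquad\mbox{for }j<s-e .
\]
Hence $\Ext^i(\cG,\omega_X)\to\Ext^i(\cG^0,\omega_X)$ is bijective for
$i\leq s-e-2$. Grothendieck duality identifies the source:
\[
\Ext^i(\cG,\omega_X)=H^i\big(Y,\Omega^1_Y(\log E)^*\otimes\omega_Y\big)
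=H^i\big(Y,\Omega^{n-1}_Y(\log E)(-E)\big).
\]
By \pr{p41}, both $\Ext^i(\cG^0,\omega_X)$ and
$\Ext^i(L_X,\omega_X)=T^i_X\otimes\omega_X$ restrict isomorphically to
$\Ext^i_U(\Omega^1_U,\omega_U)=H^i(U,\Omega^{n-1}_U)$. All these maps commute
with restriction to $U$.\qed

\pp{p43}
{\bf Proof of Theorem \pr{p22} in case (a):} Steenbrink's vanishing theorem
\cite{St} states that
\[
R^q\pi_*\Omega^p_Y(\log E)(-E)=0\qquad\mbox{for }p+q>n .
\]
For $p=n-1$ this covers all $q\geq2$. By Theorem \pr{p24}, $T^i_X=0$ for
$2\leq i\leq s-e-2$. Log terminal singularities are rational, so this gives both
ranges.\qed

\pp{p44}
{\bf Proof of Theorem \pr{p22} in cases (b) and (c):} Consider the normal affine
variety
\[
\tilde X:=\Spec\textstyle\bigoplus_{k\in\Z}H^0(X,\cO_X(-kK_X)).
\]
It contains the $\C^*$-bundle $\tilde U\to U$ associated with $\omega_U$ as an
open subset whose complement has codimension at least $s$. The group
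$G\times\C^*$ acts on $\tilde X$ with complexity $c$.

Let $mK_X$ be Cartier. The quotient of $\tilde X$ by the $m$-th roots of unity
is a $\C^*$-bundle over $X$ in case (b), and the cone over $(X,-mK_X)$ in case
(c). It is log terminal in both cases \cite[Lemma 3.1]{Ko}. The quotient map is
\'etale in codimension one, so $\tilde X$ is log terminal, too. The differential
of the tautological $n$-form on $\tilde U$ is a volume form. Hence $\tilde X$ is
Gorenstein.

Let $i$ be in the asserted range; then $2\leq i\leq s-3$. Either $\tilde X$ is
smooth, or \pr{p43} applies to it. In both cases, \pr{p41} yields
$H^i(\tilde U,\Theta)=T^i_{\tilde X}=0$. The $\C^*$-invariant vector fields on
$\tilde U$ form an extension
\[
0\to\cO_U\to\cE\to\Theta_U\to0 ,
\]
and $H^i(U,\cE)$ is a direct summand of $H^i(\tilde U,\Theta)$. Since $X$ is
Cohen--Macaulay and $i+1\leq s-2$, we have
$H^{i+1}(U,\cO_U)=H^{i+1}(X,\cO_X)$. This group is zero, in case (c) by
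Kawamata--Viehweg vanishing. Therefore $T^i_X=H^i(U,\Theta_U)=0$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The versal family of an arrangement singularity}\label{s5}

\pp{p51}
The following is the affine version of the general arrangement varieties of
Hausen, Hische, and Wrobel \cite{HHW}. Fix integers $k>c\geq1$. Let
$m_0,\dots,m_k\in\C[x_1,\dots,x_N]$ be monomials of degree at least two in
pairwise disjoint sets of variables. Let $\Lambda\subseteq\C^{k+1}$ be a
subspace of dimension $c+1$ on which any $c+1$ coordinates are independent.
Substituting the $m_i$ into a basis of the linear equations of $\Lambda$ gives
polynomials $g=(g_1,\dots,g_{k-c})$. They define a complete intersection
$\hat X\subseteq\C^N$.

\st{Definition} {\em An arrangement singularity of complexity $c$ is a normal
affine variety $X$ with Cox ring $\C[\hat X]$, such that the $x_\rho$ are the
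canonical sections of distinct prime divisors $D_\rho$, and all $m_i$ have the
same degree $\delta\in\Cl(X)$.}

\medskip
Thus $X=\hat X\git H$ with $H:=\Spec\C[\Cl(X)]$. We denote the quotient map by
$p$, the origin of $\C^N$ by $o$, and the vertex $p(o)$ by $0$. The diagonal
matrices that multiply all $m_i$ by a common factor induce a torus action of
complexity $c$ on $X$.

Conversely, let $X$ have rational singularities and a {\em good} torus action of
complexity one, i.e.\ one with a fixed point lying in every orbit closure. Then
$X$ is a rational variety \cite{LS}, and its Cox ring is given by trinomials
(see \cite{ABHW}). After eliminating variables that occur linearly, we see that
$X$ is toric or an arrangement singularity with $c=1$.

\st{Example}
$X_a$ is an arrangement singularity with $m_i=x_iy_i$, $k=a$, $c=a-1$,
$H=\C^*$, and $\delta=0$.

\pp{p52}
For the rest of \S\ref{s5} and for \S\ref{s6}, let $X$ be a rational Gorenstein
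arrangement singularity of dimension $n\geq c+3$ with $\Sing X=\{0\}$.

We use the following general facts \cite[\S1.6]{ADHL}. The map
$p^{-1}(U)\to U$ is an $H$-torsor, and $p^{-1}(0)$ has codimension at least two
in $\hat X$. Since $H$ fixes $o$, a divisor class that is Cartier at $0$ is
trivial. In particular, $\omega_X\cong\cO_X$.

The sheaf $\cE$ of $H$-invariant vector fields on $p^{-1}(U)$ fits into two
exact sequences on $U$:
\[
0\to\mbox{Lie}(H)\otimes\cO_U\to\cE\to\Theta_U\to0 ,
\]
\[
0\to\cE\to\textstyle\bigoplus_\rho\cO(D_\rho)
\stackrel{dg}{\longrightarrow}\cO(\delta)^{k-c}\to0 .
\]
Taking determinants, we obtain
\[
\textstyle\sum_\rho\deg x_\rho=(k-c)\,\delta\quad\mbox{in }\Cl(X).
\]

A tuple $h\in\C[x]_\delta^{\,k-c}$ of polynomials of degree $\delta$ defines the
first order deformation $\{g+\varepsilon h=0\}\git H$ of $X$. Up to sign, its
class in $T^1_X=H^1(U,\Theta_U)$ is the image of $h$ under the coboundary map of
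the second sequence, followed by $H^1(U,\cE)\to H^1(U,\Theta_U)$.

\pp{p53}
{\bf Proposition:} {\em These classes span $T^1_X$. If $h^1,\dots,h^\tau$
represent a basis, then
\[
\cX:=\big\{g+t_1h^1+\dots+t_\tau h^\tau=0\big\}\git H\;\longrightarrow\;\C^\tau
\]
is the versal deformation of $(X,0)$.}

\st{Proof}
Since $X$ is Cohen--Macaulay and $n\geq4$, we have
$H^1(U,\cO_U)=H^2(U,\cO_U)=0$. Hence $H^1(U,\cE)=H^1(U,\Theta_U)$, and
$H^1(U,\cO(D))$ injects into $H^1(U,\cO_D(D))$ for each $D=D_\rho$. By the
second sequence of \pr{p52}, it suffices to show that
$H^1(U,\cE)\to H^1(U,\cO(D))$ is zero. Equivalently, the projection to the
normal bundle must induce the zero map
\[
H^1(U,\Theta_U)\longrightarrow H^1(U,\cO_D(D)).
\]

A generator of $\omega_X$ identifies $\Theta_U$ with $\Omega^{n-1}_U$, and
$\cO_D(D)$ with $\omega_D$ over $U$. On the smooth locus of $D$, the projection
becomes the restriction of $(n-1)$-forms. Let $\nu:D'\to Y$ be a projective
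resolution of the strict transform of $D$. As $\omega_D$ is torsion free, the
projection is the restriction to $U$ of the pull back map
$\Omega^{n-1}_Y\to\nu_*\omega_{D'}$, followed by the trace map to $\omega_D$.

Theorem \pr{p24} applies with $s=n$, $e=c$, and $i=1$. It shows that every class
in $H^1(U,\Omega^{n-1}_U)$ extends to $H^1(Y,\Omega^{n-1}_Y)$. Its image
therefore comes from $H^1(Y,\nu_*\omega_{D'})=H^1(D',\omega_{D'})$. This group
is zero by Grauert--Riemenschneider vanishing, because $D$ is affine. The first
claim follows.

Let $\hat{\cX}\subseteq\C^N\times\C^\tau$ be defined by the perturbed equations.
It is a flat family of complete intersections along $\hat X$. The locus where
this fails is closed and $H$-stable, so its image in $\cX=\hat{\cX}\git H$ is
closed and disjoint from $X$. Away from this image, $\cX$ is flat over
$\C^\tau$, since taking invariants passes to a direct summand. The base is
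smooth and the Kodaira--Spencer map is bijective, so the family is versal.\qed

\st{Example}
Modulo the Jacobian ideal of the quadric, only the constant perturbation is
left. The versal family of $X_a$ is $\{\sum_ix_iy_i=t\}\git\C^*$, and it is a
smoothing. In particular, $X_2$ is unobstructed although $T^2_{X_2}\neq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothings}\label{s6}

\pp{p61}
{\bf Theorem:} {\em Let $X$ be as in \pr{p52}. If $(X,0)$ is smoothable, then
$\delta=0$, every variable occurs in one of the monomials $m_i$, and
\[
n\leq2c+3 .
\]}
\st{Corollary} {\em An isolated rational Gorenstein singularity of dimension at
least six with a good torus action of complexity at most one is not smoothable.}

\medskip
The corollary follows from the theorem, from \pr{p51}, and from rigidity in the
toric case \cite{Al2}. We prove the theorem in \pr{p62}--\pr{p64}.

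\pp{p62}
Suppose that $\delta\neq0$. Then the $h^j$ have no constant terms, so the origin
$o$ lies on every fiber $\hat X_t$ of $\hat{\cX}$. Its image $y_t\in X_t$ tends
to the vertex for $t\to0$. We show that $X_t$ is singular at $y_t$ for small
$t$. By versality, this excludes a smoothing.

Let $\Sigma\subseteq\cX$ be the image of the set of points with non-trivial
stabilizer in $H$. It is closed and meets $X$ only in $0$. We use semicontinuity
of fiber dimensions, together with the fact that $p$ maps closed $H$-stable sets
to closed sets. After replacing $\cX$ by a neighborhood of $0$, we may assume
that
\begin{itemize}
\item $\Sigma$ meets each $X_t$ in a finite set,
\item each $\hat X_t$ is Cohen--Macaulay of pure dimension $\dim\hat X$, and
\item all fibers of $p:\hat{\cX}\to\cX$ have dimension at most $\dim\hat X-2$.
\end{itemize}

Assume that $y_t$ has a smooth affine neighborhood $V\subseteq X_t$. We may
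arrange $V\cap\Sigma=\{y_t\}$. Over $V\setminus\{y_t\}$, the map $p$ is an
$H$-torsor, and the functions of degree $\delta$ form a line bundle. This bundle
becomes trivial after shrinking $V$, since $V$ is smooth. A generator $f$ is a
unit on $p^{-1}(V\setminus\{y_t\})$. By the last two conditions, both $f$ and
$1/f$ extend to $p^{-1}(V)$. But a function of degree $\delta\neq0$ vanishes at
the $H$-fixed point $o$. This is a contradiction.

\pp{p63}
From now on $\delta=0$, and we use only that the singularity is isolated. Put
\[
K:=\big\{a\in\Q^N\;\big|\;\textstyle\sum_\rho a_\rho\deg x_\rho=0
\mbox{ in }\Cl(X)\otimes\Q\big\}.
\]
This space contains the exponent vectors $l^i$ of the monomials $m_i$. By
\pr{p52}, it also contains $(1,\dots,1)$. The degrees of the variables generate
$\Cl(X)$, and $n=N-(k-c)-\dim H$. Hence
\[
\dim K\big/\langle l^0,\dots,l^k\rangle=n-c-1 .
\]

Let $I_i$ be the support of $l^i$. For $a\in K$ define
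\[
\theta_i(a):=\min_{\rho\in I_i}\;a_\rho/l^i_\rho .
\]
We call $i$ {\em critical for $a$} if this minimum is attained twice, or is
attained at some $\rho$ with $l^i_\rho\geq2$.

\st{Lemma} {\em Let $a\in K$ satisfy $a_\rho\geq0$ for all
$\rho\notin\bigcup_iI_i$. If at least $c+2$ indices are critical for $a$, then
$a\in\langle l^0,\dots,l^k\rangle$.}

\st{Proof}
The vector $b:=a-\sum_i\theta_i(a)\,l^i$ lies in $K$ and has non-negative
entries. Suppose $b\neq0$. Define $z\in\C^N$ by $z_\rho:=1$ if $b_\rho>0$, and
$z_\rho:=0$ otherwise.

Each $I_i$ contains a zero entry of $b$. So all $m_i$ vanish at $z$, and
$z\in\hat X$. A suitable positive multiple of $b$ is the exponent of an
$H$-invariant monomial that equals $1$ at $z$ and $0$ at $o$. Hence $p(z)\in U$,
and $\hat X$ is smooth at $z$.

On the other hand, $dm_i$ vanishes at $z$ for every critical $i$. So the rank of
$dg$ at $z$ is at most $(k+1)-(c+2)<k-c$, and $\hat X$ is singular at $z$. This
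contradiction shows $b=0$.\qed

\medskip
Take $a=(1,\dots,1)$. The minimum $\theta_i(a)$ is attained at the largest
exponents of $m_i$. Since $m_i$ has degree at least two, all $k+1\geq c+2$
indices are critical. Therefore
$(1,\dots,1)\in\langle l^0,\dots,l^k\rangle$, and every variable occurs in some
$m_i$. In particular, the sign condition of the lemma is empty.

\pp{p64}
Suppose that $n>2c+3$. Then $\bar K:=K/\langle l^0,\dots,l^k\rangle$ has
dimension at least $c+3$. We will find a non-zero $a\in\bar K$ for which the
indices $0,\dots,c+1$ are critical. (Criticality depends only on the class in
$\bar K$.) This contradicts Lemma \pr{p63}.

An index with $|I_i|=1$ is always critical. For each of the other indices
$i\leq c+1$, choose $\rho_i\in I_i$ and consider the linear forms
\[
\varphi_\rho(a):=a_\rho/l^i_\rho-a_{\rho_i}/l^i_{\rho_i}\qquad(\rho\in I_i)
\]
on $\bar K$. Take a lattice $\Gamma\subseteq\bar K$ of full rank on which all of
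them are integral. They are then characters of the torus $\Gamma\otimes\C^*$.
Choose non-zero constants $\gamma_\rho$ with $\sum_{\rho\in I_i}\gamma_\rho=0$,
and put
\[
f_i:=\textstyle\sum_{\rho\in I_i}\gamma_\rho\,\chi^{\varphi_\rho}.
\]

These are at most $c+2$ Laurent polynomials in at least $c+3$ variables, and
they all vanish at the identity. So their common zero set contains a curve. Some
character is non-constant on this curve, and therefore has a zero or a pole at a
point of its smooth projective model. The vanishing orders of all characters at
that point define a non-zero element $a\in\Gamma$. As $f_i$ is identically zero
on the curve, the smallest of the orders $\varphi_\rho(a)$ with $\rho\in I_i$
occurs at least twice. Thus $i$ is critical for $a$, and Theorem \pr{p61}
follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further examples and open cases}\label{s7}

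\pp{p71}
Let $Z$ be a Fano manifold with an effective action of a three-dimensional
torus, and let $\cL$ be an ample line bundle proportional to $-K_Z$. The cone
$\Spec\bigoplus_kH^0(Z,\cL^k)$ is log terminal and carries an effective action
of a torus of rank four. By Corollary \pr{p23}, its versal base space is smooth.
No condition on the dimension of $Z$, on its Picard number, or on the equations
of the cone is needed.

\pp{p72}
The bounds and hypotheses cannot be weakened in the following respects.
\begin{itemize}
\item[(i)] Rank three is not enough in Corollary \pr{p23}(3). The anticanonical
cone over the blow up of $\PP^2$ in one point has a fat point as its versal base
space, and the hexagon singularity has a reducible one \cite{Al}.
\item[(ii)] A condition on the canonical class is necessary. Ilten and Turo
\cite{IT} found a smooth projective toric threefold with obstructed
deformations. A cone over it is an isolated toric singularity of dimension four.
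Its graded deformations are those of the threefold, so it is obstructed.
\item[(iii)] The bound of Theorem \pr{p61} is attained for every $c\geq1$. The
quadric $x_0y_0+\dots+x_{c+1}y_{c+1}=0$ is a smoothable arrangement singularity
of complexity $c$ and dimension $2c+3$.
\end{itemize}

\pp{p73}
Two questions are left open.

First, can an isolated log terminal singularity of dimension at least four with
a torus of rank exactly three be obstructed? If not, then Altmann's threefolds
are the only obstructed ones with a torus of rank at least three. Proposition
\pr{p53} gives unobstructedness for Gorenstein arrangement singularities. The
example $X_2$ shows that a general proof cannot come from the vanishing of
$T^2$.

Second, does the bound $n\leq2c+3$ hold for all smoothable isolated Gorenstein
singularities with a good torus action of complexity $c$? Our proof uses the
shape of the Cox ring. So it covers all rational ones only for $c\leq1$.

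\end{document}
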